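\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\inter}{\mathrm{int}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[The F\'ary--R\'edei conjecture under hyperplane symmetries]
{The F\'ary--R\'edei conjecture for convex bodies and log-concave functions
with many hyperplane symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
F\'ary and R\'edei conjectured that every convex body $K\subseteq\R^n$ lies in a
centrally symmetric convex body of volume at most
$\binom{n}{\lfloor n/2\rfloor}|K|$. We prove this conjecture and its unbalanced
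version, in every dimension, for bodies invariant under a finite reflection group
without fixed vectors. Simplices are the only equality cases. We also obtain sharp
versions for log-concave functions. For the companion problem on the largest
centrally symmetric subset, we obtain the conjectured exponential rate $(2/e)^n$
for bodies invariant under permutations of the coordinates. Our main tool is a
family of planar enlargements of the part of the body that lies in a Weyl chamber.
Without symmetry assumptions both problems remain open.
\end{abstract}
\maketitle

\section{Introduction}

A set $A\subseteq\R^n$ is centrally symmetric if $A=x-A$ for some $x\in\R^n$. There
are three classical ways of attaching a centrally symmetric body to a convex body
$K$. One can add $K$ to a reflected copy $x-K$, take the convex hull of the two, or
intersect them. In each case one wants to know how much the volume can change, and
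simplices are expected to behave worst.

For the sum the answer is the inequality of Rogers and Shephard \cite{RS}. Its
refinement for mixed volumes, conjectured by Godbersen in 1938, was recently proved
by Kotrbat\'y and Mouamine \cite{KM}; the equality cases were completed in
\cite{FPS,FKMW}. For the convex hull, Rogers and Shephard \cite{RS2} found the sharp
bound when the centre of the reflection is the \emph{worst} point of $K$. These
inequalities were carried over to log-concave functions by Colesanti \cite{C} and by
Alonso-Guti\'errez, Gonz\'alez Merino, Jim\'enez and Villa \cite{AGJV}, who also
determined the equality cases.

Much less is known when the centre is chosen in the \emph{best} way, that is, when
one asks for the smallest symmetric body containing $K$ or for the largest one
contained in it. Both questions go back to F\'ary and R\'edei \cite{FR}, see also
\cite{Gr}. The first one was revived in \cite{AEFO}, where it was shown that an
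unbalanced form of it implies Godbersen's conjecture, and again in \cite{FK}.

Here we solve the first problem, including its unbalanced form and the equality
cases, for convex bodies with many hyperplane symmetries (Theorem \ref{thm:hull}).
We then extend the solution to log-concave functions (Theorem \ref{thm:functions}).
For the second problem we find the exact exponential rate under permutation symmetry
(Theorem \ref{thm:inner}). We have not been able to remove the symmetry assumptions,
so the conjectures for arbitrary bodies are not settled by this paper. The classes
that we treat are infinite-dimensional and contain the conjectured extremal body. The
first of them is the class in which Barthe and Fradelizi \cite{BF} proved Mahler's
conjecture and B\"or\"oczky and Kalantzopoulos \cite{BK} proved the logarithmic
Brunn--Minkowski inequality. We take from these two papers the idea of working in a
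single Weyl chamber.

Section \ref{sec:notation} fixes the notation, reviews what is known and contains the
statements. In Section \ref{sec:exchange} we define the exchange bodies and use them
to prove the upper bounds. The equality cases are treated in Section
\ref{sec:equality}, and Section \ref{sec:inner} is devoted to the largest symmetric
subset.

\section{Notation and previous results}\label{sec:notation}

We follow the notation of \cite{S} and assume that $n\geq2$. A convex body is a
compact convex set with non-empty interior. We write $|K|$ for its volume and $h_K$
for its support function. If $0\in\inter K$, its gauge is $\Vert\cdot\Vert_K$.

It was shown in \cite{RS2} that, whenever $0\in K$,
\begin{equation}\label{eq:RShull}
|\conv(K\cup-K)|\leq 2^n|K|,
\end{equation}
with equality for a simplex having a vertex at the origin. For a simplex with
centroid at the origin the ratio is only $\binom{n}{\lfloor n/2\rfloor}$, which is
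of order $2^n/\sqrt n$. The conjecture of F\'ary and R\'edei states that every convex
body has a translate $K$ such that
\begin{equation}\label{eq:FR}
|\conv(K\cup-K)|\leq\binom{n}{\lfloor n/2\rfloor}|K|.
\end{equation}
Artstein-Avidan, Einhorn, Florentin and Ostrover \cite{AEFO} proposed the following
unbalanced version: for every $0<c\leq1$, every convex body has a translate $K$,
containing the origin, such that
\begin{equation}\label{eq:AEFO}
|\conv(K\cup-cK)|\leq\max_{0\leq k\leq n}\binom nk c^k\,|K|.
\end{equation}
The constant is again that of a centred simplex. Both statements are known in the
plane \cite{AEFO,Gr}.

Throughout the paper $W$ is a finite subgroup of $O(n)$, generated by reflections in
hyperplanes, which fixes no non-zero vector. We call it a \emph{reflection group}. A
set or a function is \emph{invariant} if it is preserved by $W$. The main example is
the group of type $A_n$, which permutes the coordinates in the hyperplane
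$\{\sum x_i=0\}$ of $\R^{n+1}$ and is the symmetry group of the regular simplex.
Regular polytopes, hypersimplices and permutohedra are invariant under some reflection
group, and so are products and free sums of invariant bodies. As our inequalities are
linearly invariant, it does not matter that the reflections are orthogonal.

\begin{thm}\label{thm:hull}
Let $K\subseteq\R^n$ be a convex body invariant under a reflection group. Then
\eqref{eq:AEFO} holds for every $0<c\leq1$. In particular, \eqref{eq:FR} holds. If
$1/n<c\leq1$, equality holds in \eqref{eq:AEFO} if and only if $K$ is a simplex.
\end{thm}

For $c\leq 1/n$ the inequality only says that $-cK\subseteq K$. The proof also gives
the best constant $\kappa_W(c)$ for each individual group, see \eqref{eq:kappa} and
Lemma \ref{lem:constants}.

Let us turn to functions. For a log-concave function $f$ we put $\bar f(x)=f(-x)$,
and $f\star g(z)=\sup_{x+y=z}f(x)g(y)$ is the Asplund product. The functional
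counterpart of $\conv(K\cup-K)$ is the least even log-concave function above $f$,
$$
\hat f(z)=\sup\left\{f(x)^\lambda f(y)^{1-\lambda}\,:\,
z=\lambda x-(1-\lambda)y,\ 0\leq\lambda\leq1\right\}.
$$
Allowing only $\lambda=\frac12$ gives the difference function $\Delta f\leq\hat f$.
Colesanti \cite{C} proved that $\int\Delta f\leq2^n\int f$, and this was extended to
two functions in \cite{AEFO,AGJV}. Madiman, Manui, Zawalski and Zvavitch \cite{MMZZ}
proved that $\int f\star\bar g\leq2^n\int f\star g$. The constant $2^n$ is optimal in
both results. For invariant functions it can be replaced by the constant of F\'ary and
R\'edei.

\begin{thm}\label{thm:functions}
Let $f,g:\R^n\to[0,\infty)$ be log-concave functions with finite positive integrals,
invariant under the same reflection group. Then
\begin{equation}\label{eq:fhull}
\int_{\R^n}\hat f(x)dx\leq\binom{n}{\lfloor n/2\rfloor}\int_{\R^n}f(x)dx
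\end{equation}
and
\begin{equation}\label{eq:fsum}
\int_{\R^n}f\star\bar g(x)dx\leq\binom{n}{\lfloor n/2\rfloor}\int_{\R^n}f\star g(x)dx.
\end{equation}
Equality holds in \eqref{eq:fhull} if and only if $f$ agrees almost everywhere with a
function of $\Vert x\Vert_S$, where $S$ is a simplex with centroid at the origin.
Equality holds in \eqref{eq:fsum} for $f=g=e^{-\Vert\cdot\Vert_S}$.
\end{thm}

The second problem of F\'ary and R\'edei concerns the Kovner--Besicovitch measure of
symmetry
$$
\mu(K)=\max_{x\in\R^n}\frac{|K\cap(x-K)|}{|K|}.
$$
It is conjectured to be smallest for simplices, where it equals $(2/e)^{n+o(n)}$.
Stein \cite{St} showed that $\mu(K)\geq2^{-n}$, and Milman and Pajor \cite{MP} showed
that the centroid can be used as the centre. This was improved in \cite{HSTV}, and the
work of Campos, van Hintum, Morris and Tiba \cite{CHMT}, together with the slicing
theorem \cite{KL}, gives $\mu(K)\geq(\frac12+\delta)^n$ for a small absolute constant
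$\delta>0$. Set
$$
\gamma_n=\frac{2^n\,n!}{(n+1)^n}.
$$
Then $\gamma_n\geq(2/e)^n$ and $\gamma_n^{1/n}\to2/e$.

\begin{thm}\label{thm:inner}
Let $K\subseteq\R^n$ be a convex body invariant under the group of type $A_n$. Then
\begin{equation}\label{eq:inner}
|K\cap-K|\geq(n+1)^{-3\sqrt n}\,\gamma_n\,|K|,
\end{equation}
while $\mu(S)\leq\gamma_n$ for a simplex $S$. Moreover, every convex body
$K\subseteq\R^n$ that is invariant under permutations of the $n$ coordinates satisfies
$$
\mu(K)\geq(2/e)^ne^{-C\sqrt n\log n},
$$
where $C$ is an absolute constant.
\end{thm}

Thus the rate $2/e$ is exact in these classes. We do not obtain the exact minimum in a
fixed dimension.

\section{Exchange bodies and Rogers--Shephard inequalities}\label{sec:exchange}

Let $\alpha_1,\dots,\alpha_n$ be simple roots of $W$ of length one, let $s_i$ be the
reflection in $\alpha_i^\perp$, and let $\varpi_1,\dots,\varpi_n$ be the dual basis,
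$\langle\varpi_i,\alpha_j\rangle=\delta_{ij}$. The closed Weyl chamber is
$$
\C=\{x\in\R^n\,:\,\langle x,\alpha_i\rangle\geq0\ \text{for all }i\}.
$$
From now on coordinates refer to the basis $(\varpi_i)$, so that $x=\sum x_i\varpi_i$
and $\C=\R^n_+$. We normalize the volume so that the unit cube in these coordinates has
volume one. This does not affect any of our statements. We use the following standard
facts, see \cite[Chapters 1 and 2]{H} and \cite{Bou}.

\begin{enumerate}[(i)]
\item Every orbit $Wx$ meets $\C$ in exactly one point $x^+$. Hence $|K|=|W|\,|K_+|$
for an invariant set $K$, where $K_+=K\cap\C$.
\item If $x,y\in\C$ and $w\in W$, then $\langle wx,y\rangle\leq\langle x,y\rangle$.
\item The numbers $G_{ij}=\langle\varpi_i,\varpi_j\rangle$ are non-negative. They are
positive exactly when $i$ and $j$ lie in the same irreducible component of $W$.
\item There is $w_0\in W$ with $w_0\C=-\C$. The isometry $\iota=-w_0$ is an involution
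that permutes the basis, $\iota\varpi_i=\varpi_{i^*}$, and $i^*$ lies in the component
of $i$.
\end{enumerate}

By (iv), an invariant set satisfies $-K=\iota K$ and $(-K)_+=\iota K_+$. So, inside the
chamber, the reflection in the origin merely swaps some pairs of coordinates. The next
two lemmas collect elementary facts on invariant convex sets.

\begin{lemma}\label{lem:order}
Let $K$ be an invariant compact convex set.
\begin{enumerate}[(a)]
\item If $x\in K_+$, $x'\in\C$ and $\langle x',y\rangle\leq\langle x,y\rangle$ for all
$y\in\C$, then $x'\in K_+$.
\item If $x\in\partial K\cap\inter\C$, then every outer normal of $K$ at $x$ lies in $\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every $y\in\R^n$, property (ii) gives
$$
\langle x',y\rangle\leq\langle x',y^+\rangle\leq\langle x,y^+\rangle\leq h_K(y^+)=h_K(y),
$$
which proves (a). If $x\in K\cap\inter\C$ and $\langle y,\alpha_j\rangle<0$, then
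$\langle s_jx,y\rangle>\langle x,y\rangle$. As $s_jx\in K$, the vector $y$ is not an
outer normal at $x$. This proves (b).
\end{proof}

\begin{lemma}\label{lem:sum}
If $A$ and $B$ are non-empty invariant compact convex sets, then $(A+B)_+=A_++B_+$.
\end{lemma}

\begin{proof}
Let $P$ be the nearest point projection onto $\C$. It is enough to show that
$h_{K_+}(y)=h_K(Py)$ for every non-empty invariant compact convex set $K$, since the
right-hand side is Minkowski additive. We can write $y=Py-\sum_jt_j\alpha_j$, with
$t_j\geq0$ and $t_j\langle Py,\alpha_j\rangle=0$. Hence
$\langle x,y\rangle\leq\langle x,Py\rangle$ on $\C$, and $h_{K_+}(y)\leq h_K(Py)$.

Conversely, let $x$ be the unique point of least Euclidean norm in
$$
F=\{z\in K\,:\,\langle z,Py\rangle=h_K(Py)\}.
$$
By (ii) we have $x^+\in F$, so $x=x^+\in K_+$. If $t_j>0$, then $s_j$ fixes $Py$ and
preserves $F$, so $s_jx=x$ and $\langle x,\alpha_j\rangle=0$. Therefore
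$\langle x,y\rangle=\langle x,Py\rangle=h_K(Py)$.
\end{proof}

We call $\pi=\{i,i^*\}$ a \emph{pair} if $i\neq i^*$. For a pair $\pi$ put
$$
\rho_\pi=\max_k\frac{G_{ki}}{G_{ki^*}},
$$
where $k$ runs over the component of $i$. Since $G_{k^*i^*}=G_{ki}$, this number does
not change when $i$ and $i^*$ are interchanged. Since $G_{i^*i^*}=G_{ii}>G_{ii^*}$, we
have $\rho_\pi>1$. A vector $y\in\C$ acts on $\R^n$ by
$\langle x,y\rangle=\sum_j\omega_jx_j$, where
$\omega_j=\langle y,\varpi_j\rangle=\sum_ky_kG_{kj}$. These coefficients satisfy
\begin{equation}\label{eq:slopes}
\omega_j\geq0\quad\text{for all }j,\qquad
\omega_i\leq\rho_\pi\,\omega_{i^*},\qquad\omega_{i^*}\leq\rho_\pi\,\omega_i.
\end{equation}
The constant that will appear in our inequalities is
\begin{equation}\label{eq:kappa}
\kappa_W(c)=\prod_\pi\max\{1,c\rho_\pi\},
\end{equation}
where the product runs over all pairs.

The bounds \eqref{eq:slopes} restrict the slopes of the boundary of $K_+$ in the
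coordinate plane of each pair. We first study this situation in the plane.

\begin{df}
Let $\rho>1$. A set $A\subseteq\R^2_+$ is $\rho$-\emph{monotone} if, together with a
point $(s,t)$, it contains every $(s',t')\in\R^2_+$ such that
$$
s'+\rho t'\leq s+\rho t\qquad\text{and}\qquad\rho s'+t'\leq\rho s+t.
$$
For $0<c\leq1$, the \emph{exchange body} of $A$ is
$$
TA=\{(u_1+cv_2,\,u_2+cv_1)\,:\,u,v\in\R^2_+,\ u+v\in A\}.
$$
\end{df}

In words, we may remove any amount from either coordinate and add $c$ times that amount
to the other one. If $A$ is compact and convex, then so is $TA$, and $A\subseteq TA$.

\begin{lemma}\label{lem:planar}
Let $A\subseteq\R^2_+$ be compact, convex and $\rho$-monotone. Then
$$
|TA|\leq\max\{1,c\rho\}\,|A|.
$$
If $c\rho>1$, $|A|>0$ and equality holds, then $A$ is one of the triangles
$$
\{(s,t)\in\R^2_+\,:\,\rho s+t\leq a\},\qquad\{(s,t)\in\R^2_+\,:\,s+\rho t\leq a\}
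$$
for some $a>0$.
\end{lemma}

\begin{proof}
For a linear functional $\ell(s,t)=\ell_1s+\ell_2t$ with $c\ell_1\leq\ell_2$ and
$c\ell_2\leq\ell_1$ we have
\begin{equation}\label{eq:functional}
\ell(u_1+cv_2,u_2+cv_1)\leq\ell(u+v)\qquad\text{for all }u,v\in\R^2_+.
\end{equation}
If $c\rho\leq1$, this applies to $s+\rho t$ and to $\rho s+t$, and so $TA=A$. Assume
from now on that $c\rho>1$ and that $A$ is not empty.

Let $p\in A$ maximize $s+ct$ and let $q\in A$ maximize $cs+t$. If $c=1$ we take $q=p$.
Then
\begin{equation}\label{eq:pq}
q_1\leq p_1\qquad\text{and}\qquad p_2\leq q_2.
\end{equation}
Indeed, for $c<1$ this follows from $p_1-q_1\geq c(q_2-p_2)$ and
$q_2-p_2\geq c(p_1-q_1)$.

Let $(s,t)\in TA\setminus A$. There is a functional $\ell$ with
$\ell(s,t)>\max_A\ell$. Since $A$ is closed under decreasing the coordinates, replacing
the negative coefficients of $\ell$ by zero does not change $\max_A\ell$. So we can
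assume that $\ell_1,\ell_2\geq0$. By \eqref{eq:functional}, either $\ell_2<c\ell_1$ or
$\ell_1<c\ell_2$.

In the first case we normalize $\ell_1=1$. Then
$$
s+\ell_2t>p_1+\ell_2p_2\qquad\text{and}\qquad s+ct\leq p_1+cp_2,
$$
the latter by \eqref{eq:functional}. Hence $t<p_2$. If we also had
$\rho s+t\leq\rho p_1+p_2$, then $s+\rho t\leq p_1+\rho p_2$, and $(s,t)$ would belong
to $A$ by $\rho$-monotonicity. Thus $(s,t)$ lies in the triangle
$$
0\leq t\leq p_2,\qquad p_1+\frac{p_2-t}{\rho}\leq s\leq p_1+c(p_2-t),
$$
whose area is $\frac12(c-\frac1\rho)p_2^2$. In the second case, by symmetry, $(s,t)$
lies in a triangle of area $\frac12(c-\frac1\rho)q_1^2$. Consequently
\begin{equation}\label{eq:excess}
|TA|-|A|\leq(c\rho-1)\,\frac{p_2^2+q_1^2}{2\rho}.
\end{equation}

On the other hand, $\rho$-monotonicity shows that $A$ contains the three sets
\begin{align*}
E_0&=([0,p_1]\times[0,p_2])\cup([0,q_1]\times[0,q_2]),\\
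E_1&=\conv\{p,\ (p_1,0),\ (p_1+p_2/\rho,0)\},\\
E_2&=\conv\{q,\ (0,q_2),\ (0,q_2+q_1/\rho)\}.
\end{align*}
By \eqref{eq:pq} their interiors are disjoint, so
$$
|A|\geq|E_0|+|E_1|+|E_2|=|E_0|+\frac{p_2^2+q_1^2}{2\rho}.
$$
Together with \eqref{eq:excess} this proves the inequality.

If equality holds, then $|E_0|=0$ and $|A|=|E_1|+|E_2|$. As $|A|>0$, one of $p_2$ and
$q_1$ is positive. If $p_2>0$, then $p_1=0$, hence $q_1=0$ by \eqref{eq:pq}, and
$A=E_1$. If $q_1>0$, we find in the same way that $A=E_2$.
\end{proof}

Now let $X\subseteq\R^n_+$ be compact and convex, and let $\pi=\{i,i^*\}$ be a pair. The
$\pi$-\emph{fibres} of $X$ are the subsets of $\R^2_+$ obtained by fixing all the
coordinates outside $\pi$. We denote by $T_\pi X$ the set obtained by applying $T$ to
every $\pi$-fibre. It is a linear image of a compact convex set, so it is compact and
convex. Operations attached to different pairs commute, because they act on disjoint
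sets of coordinates.

\begin{df}
Let $K$ be an invariant convex body, let $0<c\leq1$, and let $\pi_1,\dots,\pi_r$ be the
pairs of $W$. The \emph{exchange body} of $K$ is the invariant compact set
$\mathcal E_c(K)$ given by
$$
\mathcal E_c(K)_+=T_{\pi_r}\cdots T_{\pi_1}K_+.
$$
\end{df}

We will not need to know whether $\mathcal E_c(K)$ is convex.

\begin{prop}\label{prop:main}
Let $K$ be an invariant convex body and let $0<c\leq1$.
\begin{enumerate}[(a)]
\item If $A$ and $B$ are non-empty invariant compact convex sets and $A+B\subseteq K$,
then $A-cB\subseteq\mathcal E_c(K)$.
\item $|\mathcal E_c(K)|\leq\kappa_W(c)\,|K|$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:order}(a) and \eqref{eq:slopes}, the set $K_+$ is closed under
decreasing the coordinates, and all its $\pi$-fibres are $\rho_\pi$-monotone. For the
second assertion, note that $(\omega_i,\omega_{i^*})$ is a non-negative combination of
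$(1,\rho_\pi)$ and $(\rho_\pi,1)$.

(a) By Lemma \ref{lem:sum}, a point $z\in(A-cB)_+$ has the form $z=u+c\,\iota v$, with
$u\in A_+$ and $v\in B_+$. Then $u+v\in K_+$. Define $x\in\R^n_+$ by $x_j=u_j+v_j$ if
$j\neq j^*$ and by $x_j=u_j+cv_j$ if $j=j^*$. Since $c\leq1$, we have $x\in K_+$. The
point $z$ is obtained from $x$ by replacing $(u_i+v_i,\,u_{i^*}+v_{i^*})$ with
$(u_i+cv_{i^*},\,u_{i^*}+cv_i)$ in every pair. So $z\in\mathcal E_c(K)_+$, and (a)
follows by invariance.

(b) Let $X_0=K_+$ and $X_m=T_{\pi_m}X_{m-1}$. Suppose that the $\pi$-fibres of a set $X$
are $\rho_\pi$-monotone and that $\pi'\neq\pi$. A $\pi$-fibre of $T_{\pi'}X$ is a union
of $\pi$-fibres of $X$, so it is $\rho_\pi$-monotone as well. Hence the $\pi_m$-fibres of
$X_{m-1}$ are compact, convex and $\rho_{\pi_m}$-monotone. Lemma \ref{lem:planar} and
Fubini's theorem give
\begin{equation}\label{eq:step}
|X_m|\leq\max\{1,c\rho_{\pi_m}\}\,|X_{m-1}|,\qquad m=1,\dots,r.
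\end{equation}
It remains to multiply these inequalities.
\end{proof}

The following lemma identifies the constants.

\begin{lemma}\label{lem:constants}
Let $0<c\leq1$.
\begin{enumerate}[(a)]
\item We have $\kappa_W(c)\leq\max_k\binom nkc^k$. Equality holds if $W$ is of type
$A_n$. The inequality is strict if $c>1/n$ and $W$ is of any other type.
\item For every $W$ there is an invariant convex body $K$ such that
$$
|\conv(K\cup-cK)|=\kappa_W(c)\,|K|.
$$
For type $A_n$ one can take a simplex.
\end{enumerate}
\end{lemma}

\begin{proof}
On an irreducible component, $\iota$ is the identity unless the component is of type
$A_m$ with $m\geq2$, $D_m$ with $m\geq5$ odd, $E_6$, or $I_2(m)$ with $m\geq5$ odd. In
the first three cases $G$ is proportional to the inverse of the Cartan matrix. We use the
numbering of \cite[Plates I, IV and V]{Bou}.

\emph{Type $A_m$.} Here $j^*=m+1-j$ and, up to a common factor,
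\begin{equation}\label{eq:green}
G_{kj}=\min\{k,j\}\,(m+1-\max\{k,j\}).
\end{equation}
Let $j<j^*$. The ratio $G_{kj}/G_{kj^*}$ equals $j^*/j$ for $k\leq j$, equals $k^*/k$ for
$j\leq k\leq j^*$, and equals $j/j^*$ for $k\geq j^*$. Therefore
$$
\rho_{\{j,j^*\}}=\frac{m+1-j}{j},
$$
and $k=1$ attains the maximum for all the pairs at once.

\emph{Type $D_m$.} The only pair is $\{m-1,m\}$, which corresponds to the weights
$\frac12(1,\dots,1,\pm1)$. The other weights are fixed by $\iota$. Thus $\rho=m/(m-2)$,
attained at $k=m$.

\emph{Type $E_6$.} The pairs are $\{1,6\}$ and $\{3,5\}$. The first and third rows of $G$
are, with a common factor, $(4,3,5,6,4,2)$ and $(5,6,10,12,8,4)$. The sixth and fifth rows
are their images under $\iota$, and the remaining two rows are fixed by $\iota$. Thus the
two constants are $2$ and $5/4$, both attained at $k=1$.

\emph{Type $I_2(m)$.} The two basis vectors make an angle $\pi/m$, so that
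$\rho=1/\cos(\pi/m)<2$.

(a) Since $\binom mk=\prod_{j\leq k}\frac{m+1-j}{j}$, the list shows that in a component
of rank $m$ the product of the constants of any $k$ distinct pairs is at most
$\binom mk$. For $k\geq1$ this is strict unless the component is of type $A_m$. Now
$$
\kappa_W(c)=\max_J\ c^{|J|}\prod_{\pi\in J}\rho_\pi,
$$
where $J$ runs over all sets of pairs. If $J$ has $k_l$ pairs in the $l$-th component, whose
rank is $n_l$, and $k=\sum k_l$, then
$$
\prod_{\pi\in J}\rho_\pi\leq\prod_l\binom{n_l}{k_l}\leq\binom nk
$$
by Vandermonde's identity. If $k\geq1$ and there are at least two components, the last
inequality is strict, because $k\leq n/2$. The empty set contributes $1$, which is smaller
than $nc$ when $c>1/n$. This proves the inequality and its strictness. For type $A_n$ the
ratios $(n+1-j)/j$ decrease in $j$ and are at most $1$ for $j\geq j^*$, so
$\kappa_W(c)=\max_k\binom nkc^k$.

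(b) In every component choose an index $k$ which attains the maximum for all the pairs of
that component, and let $y$ be the sum of the corresponding vectors $\varpi_k$. Then all the
numbers $\omega_j=\langle y,\varpi_j\rangle$ are positive, and
$\omega_i/\omega_{i^*}\in\{\rho_\pi,1/\rho_\pi\}$ for each pair $\pi=\{i,i^*\}$. Let
$$
K=\{x\in\R^n\,:\,\langle x,wy\rangle\leq1\ \text{for all }w\in W\}.
$$
By (ii), $K_+$ is the simplex with vertices $0$ and $\varpi_j/\omega_j$. The set
$H=\conv(K\cup-cK)$ therefore contains the points
$\max\{1/\omega_j,\,c/\omega_{j^*}\}\varpi_j$, and
$$
\frac{|H|}{|K|}\geq\prod_{j=1}^n\max\left\{1,\frac{c\,\omega_j}{\omega_{j^*}}\right\}
=\kappa_W(c).
$$
The reverse inequality follows from Proposition \ref{prop:main}, see \eqref{eq:hullE}
below. For type $A_n$ we have $y=\varpi_1$. Its orbit is the set of vertices of a regular
simplex, so $K$ is a simplex.
\end{proof}

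\begin{proof}[Proof of Theorem \ref{thm:hull} (inequality)]
Apply Proposition \ref{prop:main}(a) with $A=\lambda K$ and $B=(1-\lambda)K$. We obtain
\begin{equation}\label{eq:hullE}
\conv(K\cup-cK)=\bigcup_{0\leq\lambda\leq1}\big(\lambda K-c(1-\lambda)K\big)
\subseteq\mathcal E_c(K).
\end{equation}
Hence $|\conv(K\cup-cK)|\leq\kappa_W(c)|K|$, and Lemma \ref{lem:constants}(a) finishes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:functions} (inequality)]
For $0<s<\sup f$ let $K_s$ be the closure of $\{f>s\}$. It is an invariant convex body, and
$\int f=\int_0^{\sup f}|K_s|ds$. Suppose that $\hat f(z)>s$, and write
$z=\lambda x-(1-\lambda)y$ with $f(x)^\lambda f(y)^{1-\lambda}>s$. Put
$$
A=\lambda\,\conv(Wx),\qquad B=(1-\lambda)\,\conv(Wy).
$$
As $f$ is invariant and log-concave, $f\geq f(x)$ on $\conv(Wx)$ and $f\geq f(y)$ on
$\conv(Wy)$. Thus $A+B\subseteq K_s$, and Proposition \ref{prop:main}(a) gives
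$z\in A-B\subseteq\mathcal E_1(K_s)$. Since $\sup\hat f=\sup f$, we conclude that
\begin{equation}\label{eq:layers}
\int_{\R^n}\hat f(x)dx\leq\int_0^{\sup f}|\mathcal E_1(K_s)|ds
\leq\binom{n}{\lfloor n/2\rfloor}\int_0^{\sup f}|K_s|ds,
\end{equation}
which is \eqref{eq:fhull}.

The function $f\star g$ is invariant, log-concave and integrable, and it has the same
supremum as $f\star\bar g$. Let $L_s$ be the closure of $\{f\star g>s\}$. If
$f\star\bar g(z)>s$, then $z=x-y$ with $f(x)g(y)>s$, and
$\conv(Wx)+\conv(Wy)\subseteq L_s$. So $z\in\mathcal E_1(L_s)$, and integrating in $s$ as
before gives \eqref{eq:fsum}.
\end{proof}

\section{Equality cases}\label{sec:equality}

Both characterizations follow from the next lemma. We denote by $S_0$ the simplex
$\{x\,:\,\langle x,w\varpi_1\rangle\leq1\ \text{for all }w\in W\}$ attached to the group of
type $A_n$.

\begin{lemma}\label{lem:equality}
Let $1/n<c\leq1$ and let $K$ be an invariant convex body such that
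$$
|\mathcal E_c(K)|=\max_k\binom nkc^k\,|K|.
$$
Then $W$ is of type $A_n$ and $K=aS_0$ for some $a\neq0$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:main}(b) and Lemma \ref{lem:constants}(a), the group is of type
$A_n$ and all the inequalities \eqref{eq:step} are equalities. We order the pairs so that
$\pi_1=\{1,n\}$. Then $\rho_{\pi_1}=n$ and $|T_{\pi_1}K_+|=cn|K_+|$.

Let $U$ be the interior of the projection of $K_+$ onto the coordinates $x_2,\dots,x_{n-1}$.
(For $n=2$ it is a point.) The $\pi_1$-fibres over $U$ have positive area and depend
continuously on the base point. By Lemma \ref{lem:planar}, almost all of them, and hence all
of them, are triangles of one of the forms $\{nx_1+x_n\leq b\}$ and $\{x_1+nx_n\leq b\}$.
Since $U$ is connected, only one of the two forms occurs. Replacing $K$ by $-K$ if necessary,
we assume that it is the first one.

Take $x\in\partial K\cap\inter\C$. Near $x$ the sets $K$ and $K_+$ coincide, so they have the
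same outer normals at $x$. By Lemma \ref{lem:order}(b) and (iii), every such normal $y\neq0$
lies in $\C$ and has $\omega_1,\omega_n>0$. In particular $x$ lies over $U$, for otherwise a
supporting hyperplane of the projection would give a normal with $\omega_1=\omega_n=0$. The
functional $\omega_1x_1+\omega_nx_n$ attains its maximum on the fibre at $(x_1,x_n)$, which is
therefore an inner point of the hypotenuse. Thus $\omega_1=n\omega_n$. By \eqref{eq:green},
$$
0=\omega_1-n\omega_n=\sum_ky_k(n+1-k-nk)=(n+1)\sum_k(1-k)y_k.
$$
As $y_k\geq0$, the normal $y$ is a positive multiple of $\varpi_1$.

If $x'\in\inter\C\setminus K$, the segment $[0,x']$ meets $\partial K$ in a point of
$\inter\C$, and so $\langle x',\varpi_1\rangle>h_K(\varpi_1)$. It follows that
$$
K_+=\{x\in\C\,:\,\langle x,\varpi_1\rangle\leq h_K(\varpi_1)\},
$$
that is, $K=h_K(\varpi_1)S_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hull} (equality)]
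If equality holds, then $K$ is a simplex by \eqref{eq:hullE} and Lemma \ref{lem:equality}.
Conversely, the centroid of an invariant simplex is fixed by $W$, so it is the origin. Such a
simplex is a linear image of $S_0$, which gives equality by Lemma \ref{lem:constants}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:functions} (equality)]
Suppose that equality holds in \eqref{eq:fhull}, and hence in \eqref{eq:layers}. By Lemma
\ref{lem:equality}, the group is of type $A_n$ and $K_s=a(s)S_0$ for almost every $s$. Since
$f$ is log-concave, $K_s$ depends continuously on $s\in(0,\sup f)$. So this holds for every
$s$, and $a(s)$ has constant sign because $-S_0$ is not a positive multiple of $S_0$. Thus $f$
agrees almost everywhere with a function of $\Vert x\Vert_S$, where $S=\pm S_0$.

Conversely, if $f$ has this form for a centred simplex $S$, then every $K_s$ is a dilate of
$S$. The closure of $\{\hat f>s\}$ contains $\conv(K_s\cup-K_s)$, whose volume is
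$\binom{n}{\lfloor n/2\rfloor}|K_s|$. So equality holds in \eqref{eq:fhull}.

Finally, let $f=g=e^{-\Vert\cdot\Vert_S}$ and $H=\conv(S\cup-S)$. Then $f\star g=f$ and
$f\star\bar g=e^{-\Vert\cdot\Vert_H}$. The integrals of these functions are $n!|S|$ and
$n!|H|$, so equality holds in \eqref{eq:fsum}.
\end{proof}

\begin{rmk}
For the same function we have $\Delta f=e^{-\Vert\cdot\Vert_H}$. So
$\binom{n}{\lfloor n/2\rfloor}$ is also the best constant in Colesanti's inequality for
invariant functions.
\end{rmk}

\section{The largest centrally symmetric subset}\label{sec:inner}

In this section $W$ is of type $A_n$ and $N=n+1$, so that $j^*=N-j$. For an invariant convex
body, $x\mapsto|K\cap(x-K)|^{1/n}$ is invariant and is concave on its support, by the
Brunn--Minkowski inequality. Averaging over $W$ shows that
$$
\mu(K)=\frac{|K\cap-K|}{|K|}=\frac{|K_+\cap\iota K_+|}{|K_+|}.
$$
We will compare both volumes with that of a maximal box. Maximal boxes are a familiar tool for
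unconditional bodies, see for instance \cite{BN}. Here we maximize only among the boxes that are
preserved by $\iota$.

Let $y\in\C\setminus\{0\}$ and $\omega_j=\langle y,\varpi_j\rangle$. By \eqref{eq:green}, the
sequence $\omega_j/j$ is non-increasing and the sequence $\omega_j/(N-j)$ is non-decreasing.
That is,
\begin{equation}\label{eq:concave}
\frac{N-l}{N-j}\leq\frac{\omega_l}{\omega_j}\leq\frac lj\qquad\text{for }1\leq j\leq l\leq n.
\end{equation}

\begin{lemma}\label{lem:box}
Let $K$ be an invariant convex body. There are $z\in K\cap\inter\C$ and
$y_0\in\C\setminus\{0\}$ such that $\iota z=z$,
\begin{equation}\label{eq:z}
z_j=\frac{1}{n\langle y_0,\varpi_j\rangle}\quad\text{for all }j,\qquad\text{and}\qquad
\gamma_n|K_+|\leq\frac{n^n}{n!}\prod_{j=1}^nz_j.
\end{equation}
\end{lemma}

\begin{proof}
Let $E=\{x\,:\,\iota x=x\}$, and let $z$ maximize $\prod_jx_j$ on $K_+\cap E$. Since
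$0\in\inter K$, all the coordinates of $z$ are positive. The first order condition at $z$ says
that the functional $\frac1n\sum_jx_j/z_j$ is at most $1$ on $K\cap E$. By the Hahn--Banach
theorem, its restriction to $E$ extends to a functional $\langle\cdot,y\rangle$ that is at most
$1$ on $K$. Then $y$ is an outer normal of $K$ at $z$, so $y\in\C$ by Lemma \ref{lem:order}(b).

Put $\omega_j=\langle y,\varpi_j\rangle$ and $y_0=\frac12(y+\iota y)\in\C$. Evaluating at
$\varpi_j+\varpi_{j^*}\in E$ we get
$$
\sigma_j:=\langle y_0,\varpi_j\rangle=\frac{\omega_j+\omega_{j^*}}{2}=\frac1{nz_j}.
$$
For $j<j^*$, the ratio $\omega_j/\omega_{j^*}$ lies between $j/j^*$ and $j^*/j$, by
\eqref{eq:concave}. Hence
$$
\omega_j\,\omega_{j^*}\geq\frac{4jj^*}{(j+j^*)^2}\,\sigma_j^2
=\frac{2j}{N}\cdot\frac{2j^*}{N}\,\sigma_j\,\sigma_{j^*}.
$$
If $j=j^*$, then $\omega_j=\sigma_j$ and $2j/N=1$. Multiplying, we obtain
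$\prod_j\omega_j\geq\gamma_n\prod_j\sigma_j$. Since $K_+$ lies in the simplex
$\{x\in\R^n_+\,:\,\sum\omega_jx_j\leq1\}$,
$$
|K_+|\leq\frac{1}{n!\prod_j\omega_j}\leq\frac{1}{\gamma_n\,n!\prod_j\sigma_j}
=\frac{n^n}{\gamma_n\,n!}\prod_{j=1}^nz_j.
$$
\end{proof}

The box with corner $z$ lies in $K_+\cap\iota K_+$, but it is too small by the factor $n^n/n!$.
Almost all of this factor can be recovered, because the first formula in \eqref{eq:z} forces the
numbers $z_j$ to vary slowly.

\begin{lemma}\label{lem:blocks}
Let $y_0\in\C\setminus\{0\}$ and $z_j=1/(n\langle y_0,\varpi_j\rangle)$. Every invariant convex
body $L$ containing $z$ satisfies
$$
|L_+|\geq N^{-3\sqrt n}\,\frac{n^n}{n!}\prod_{j=1}^nz_j.
$$
\end{lemma}

\begin{proof}
Let $\varepsilon=(\log N)/\sqrt n$. The numbers $\theta_j=\log\frac{j}{N-j}$ lie in
$[-\log n,\log n]$. So we can split $\{1,\dots,n\}$ into $m\leq1+2(\log n)/\varepsilon$
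non-empty blocks $B_1,\dots,B_m$, on each of which $\theta_j$ varies by at most $\varepsilon$.
Note that $m-1\leq2\sqrt n$. Let $b_r$ be the cardinality of $B_r$, and put
$$
D=\Big\{x\in\R^n_+\,:\,\sum_{j\in B_r}\frac{x_j}{z_j}\leq e^{-\varepsilon}b_r
\ \text{for }r=1,\dots,m\Big\}.
$$

We claim that $D\subseteq L_+$. Let $y\in\C\setminus\{0\}$ and
$\omega_j=\langle y,\varpi_j\rangle$. Applying \eqref{eq:concave} to $y$ and to $y_0$, we see that
for $j\leq l$
$$
e^{-(\theta_l-\theta_j)}\leq\frac{\omega_lz_l}{\omega_jz_j}\leq e^{\theta_l-\theta_j}.
$$
Thus $\max_{B_r}\omega_jz_j\leq e^\varepsilon\min_{B_r}\omega_jz_j$. For $x\in D$ this gives
$$
\langle x,y\rangle=\sum_{r=1}^m\sum_{j\in B_r}\omega_jz_j\frac{x_j}{z_j}
\leq\sum_{r=1}^mb_r\min_{j\in B_r}\omega_jz_j\leq\langle z,y\rangle,
$$
and the claim follows from Lemma \ref{lem:order}(a).

The set $D$ is a product of simplices, and
$$
|D|=e^{-\varepsilon n}\prod_{j=1}^nz_j\prod_{r=1}^m\frac{b_r^{b_r}}{b_r!}
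=e^{-\varepsilon n}\,Q\,\frac{n^n}{n!}\prod_{j=1}^nz_j,\qquad\text{where }
Q=n!\prod_{r=1}^m\frac{(b_r/n)^{b_r}}{b_r!}.
$$
The number $Q$ is a term of the multinomial expansion of $(b_1/n+\dots+b_m/n)^n=1$. It is the
largest term, since $b^k/k!\leq b^b/b!$ for all integers $b\geq1$ and $k\geq0$. There are at most
$N^{m-1}$ terms, so $Q\geq N^{-2\sqrt n}$. As $e^{-\varepsilon n}=N^{-\sqrt n}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inner}]
Let $z$ be given by Lemma \ref{lem:box}. Since $z=\iota z\in\iota K=-K$, we can apply Lemma
\ref{lem:blocks} to $L=K\cap-K$. This gives
$$
|L_+|\geq N^{-3\sqrt n}\,\frac{n^n}{n!}\prod_{j=1}^nz_j\geq N^{-3\sqrt n}\gamma_n|K_+|,
$$
which is \eqref{eq:inner}.

For a suitable dilate $S$ of $S_0$ we have $S_+=\{x\in\R^n_+\,:\,\sum_j(N-j)x_j\leq1\}$. Adding
this constraint to its image under $\iota$, we see that $S_+\cap\iota S_+$ lies in
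$\{x\in\R^n_+\,:\,\frac N2\sum_jx_j\leq1\}$. Hence $\mu(S)\leq n!\,(2/N)^n=\gamma_n$.

Finally, let $K\subseteq\R^n$ be invariant under permutations of the standard coordinates, and use
the standard volume. By the bound $\mu(K)\geq2^{-n}$ we can assume that $n\geq3$. Let $u$ be the
unit vector along the diagonal, and let
$$
K(t)=\{x\in u^\perp\,:\,x+tu\in K\},\qquad a\leq t\leq b,
$$
be the non-empty sections of $K$. They are invariant under the group of type $A_{n-1}$, so they
contain the origin. Choose $t_0$ with $|K(t_0)|$ maximal, so that $|K|\leq(b-a)|K(t_0)|$. Changing
the sign of $u$ if necessary, we have $b-t_0\geq(b-a)/2$. Since $bu\in K$, convexity gives
$K(t)\supseteq(1-\frac1n)K(t_0)$ for $t_0\leq t\leq t_0+(b-t_0)/n$. So $K$ contains a cylinder of
height $(b-a)/(2n)$ over $(1-\frac1n)(K(t_0)\cap-K(t_0))$. This cylinder is centrally symmetric, and
\eqref{eq:inner} in dimension $n-1$ yields
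$$
\mu(K)\geq\frac{1}{2en}\,n^{-3\sqrt{n-1}}\,\gamma_{n-1}\geq(2/e)^ne^{-C\sqrt n\log n}.
$$
\end{proof}

We close with an application to a fourth symmetrization. The Blaschke body $\nabla K$ is the
origin-symmetric convex body whose surface area measure is the average of those of $K$ and $-K$.

\begin{cor}
The supremum of $|\nabla K|/|K|$ over the convex bodies $K\subseteq\R^n$ that are invariant under
the group of type $A_n$ tends to $e/2$ as $n\to\infty$. The limit is attained along simplices.
\end{cor}

\begin{proof}
Let $L=K\cap-K$. Since $L=-L\subseteq K$, Minkowski's first inequality for mixed volumes
\cite[Section 7.2]{S} gives
$$
|\nabla K|^{\frac{n-1}{n}}|L|^{\frac1n}\leq V(\nabla K[n-1],L)=V(K[n-1],L)\leq|K|.
$$
Thus $|\nabla K|/|K|\leq\mu(K)^{-1/(n-1)}$, which is at most $e/2+o(1)$ by \eqref{eq:inner}. If $K$
is a regular simplex, then $L$ has $2N$ congruent facets, lying in the facets of $K$ and of $-K$. So
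$L$ is homothetic to $\nabla K$ and both inequalities above are equalities. In this case
$|\nabla K|/|K|\geq\gamma_n^{-1/(n-1)}$, which tends to $e/2$.
\end{proof}

\end{document}
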